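\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A dimension formula for random $\Delta$-Hausdorff-attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

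\begin{document}
\maketitle

\begin{abstract}
We consider compositions of independent smooth diffeomorphisms of a closed $d$-manifold with non-degenerate two-point motion. Their $\Delta$-Hausdorff-attractors are governed by one function, the growth rate $P(s)$ of the integrated singular value function of the derivative. If $P(\Delta)>0$, every weak $\Delta$-attractor has dimension larger than $\Delta$. On a maximal interval $(a,b)$ where $P$ is negative, the minimal weak $\Delta$-attractor is constant and has a dual repeller. These two sets have dimensions $a$ and $d-b$, provided that $a$ and $b$ are isolated zeros of $P$. Under the same proviso, the Hausdorff dimension of the global attractor of a dissipative system is the largest zero of its pressure. No hyperbolicity or conformality is assumed. An example on the $d$-torus has $d-1$ minimal $\Delta$-attractors of non-integer dimension $\Delta$.
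\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 37H05; 37C45, 37C70, 37H15, 60H10.

\noindent\textbf{Keywords:} Random attractor, Delta-attractor, Hausdorff dimension, singular value pressure, synchronization, stochastic flow.

\section{Introduction}

A $\Delta$-Hausdorff-attractor of a random dynamical system (RDS) is an invariant compact random set which attracts every deterministic compact set of Hausdorff dimension at most $\Delta$. Scheutzow and Wilke-Berenguer \cite{SW} proposed this notion to interpolate between point attractors and global attractors, and examined it in two examples. They asked for criteria which tell when these attractors differ, and for a $\Delta$-attractor whose own dimension is a non-integer $\Delta$. Behind both questions stands an older one: what is the dimension of a random attractor?

We address these questions for compositions of independent smooth diffeomorphisms $f_n$ of a closed $d$-manifold $M$. We assume logarithmic moments and a bounded joint density for the images of two distinct points. This covers stochastic flows with hypoelliptic two-point motion. The answers are read off from the pressure
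\[
 P(s)=\lim_{n\to\infty}\frac1n\log\int_M\Phi^s\big(D_x(f_n\circ\dots\circ f_1)\big)\,dx,\qquad 0\le s\le d,
\]
where $\Phi^s$ is the singular value function. Let $A_\Delta$ be the minimal weak $\Delta$-attractor. If $P(\Delta)>0$, then $\dim_HA_\Delta>\Delta$ (Theorem \ref{thm:pos}). If $(a,b)$ is a maximal interval on which $P<0$, then $A_\Delta$ is one and the same set $A$ for all $\Delta\in[a,b)$. It attracts everything outside a repeller $R$,
\[
 \dim_HA=\dim_BA=a,\qquad \dim_HR=\dim_BR=d-b,
\]
and it fails to be a $\Delta$-attractor for $\Delta>b$ (Theorem \ref{thm:neg}). For $a=0$ this gives the critical dimension for synchronization and the dimension of the set of points which do not synchronize. For a dissipative system, the dimension of the global attractor is the largest zero of the pressure (Theorem \ref{thm:global}). These sharp statements require the zeros in question to be isolated. This can fail only at an integer, and then we locate the dimension in the adjacent interval of zeros. Section \ref{sec:ex} gives the example asked for in \cite{SW}.

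Minimal weak attractors exist by a theorem of Crauel and Scheutzow \cite{CS}. The classical estimates for the dimension of attractors are upper bounds, due to Douady and Oesterl\'e \cite{DO} and, for RDS, to Crauel and Flandoli \cite{CF} and Debussche \cite{De}. They use the supremum of $\Phi^s$ where we use its integral. The closest exact result is that of Ledrappier and Young \cite{LY}, who proved the Kaplan--Yorke formula for non-degenerate random diffeomorphisms. It concerns the sample measures, whose dimension can be smaller than that of the attractor. Pressure formulas for sets are known under uniform expansion or contraction: for random conformal repellers \cite{Ki,BO}, for typical and randomly perturbed self-affine sets \cite{Fa,JPS}, for transversal nonlinear families \cite{FS}, and recently for generic surface repellers \cite{LPTX}. We know of no earlier formula of this kind for attractors of general random diffeomorphisms. Synchronization under negative exponents is studied in \cite{LJ,FGS}.

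Several of our tools are borrowed. Noise serves as a source of transversality as in \cite{LY,JPS}, and ellipsoids are covered as in \cite{DO,Fa}. The passage from the failure probability of a small ball to sets of small dimension is the scheme of \cite[Section 4]{SW}. For integer $s$, integrals like the one defining $P$ occur in Kozlovski's entropy formula \cite{Ko}, and we control them by Yomdin's theory \cite{Yo,Gr}. The two main new steps are Proposition \ref{prop:energy} and Lemma \ref{lem:cross}.

Some questions remain. We do not determine the exact dimension of $A_\Delta$ when $P(\Delta)\ge0$ and $\Delta$ is not the left endpoint of an interval of negativity, nor do we settle the case of non-isolated zeros. We do not identify minimal pullback $\Delta$-attractors. The two examples of \cite{SW} have noise that degenerates at the boundary and lie outside our setting.

\section{Notation and Definitions}\label{sec:not}

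Let $M$ be a closed connected smooth Riemannian manifold of dimension $d\ge1$, with volume $dx$ normalized to total mass one. Let $(\Omega,\mathcal F,\P)$ be a two-sided infinite product of copies of one probability space and $\vartheta$ the left shift. Let $f_n(\omega)=f(\omega_n)$, $n\in\Z$, where $f$ is a measurable map into the $C^\infty$ diffeomorphisms of $M$. For $i\le j$ put $f_{i,j}=f_j\circ\dots\circ f_{i+1}$. Our RDS is $(f_{0,n})_{n\ge0}$. The \emph{past} and the \emph{future} are generated by $(\omega_i)_{i\le0}$ and $(\omega_i)_{i\ge1}$. The \emph{inverse system} is generated by $\bar f_n=f_{1-n}^{-1}$, so that $\bar f_{0,n}=f_{-n,0}^{-1}$. Objects belonging to it carry a bar. For sets we write $\dist(C,A)=\sup_{x\in C}\dist(x,A)$.

\begin{defn}
A compact random set $A$ is \emph{invariant} if $f_1A=A\circ\vartheta$ a.s. It is a \emph{weak $\Delta$-attractor} if, in addition,
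\[
 \dist(f_{0,n}C,A\circ\vartheta^n)\to0\quad\text{in probability}
\]
for every non-empty compact $C\subseteq M$ with $\dim_HC\le\Delta$. It is a \emph{forward} $\Delta$-attractor if this convergence is almost sure. The \emph{minimal} weak $\Delta$-attractor $A_\Delta$ is the one that is a.s.\ contained in all others. It exists by \cite{CS}.
\end{defn}

By ergodicity, the dimension of an invariant set is a.s.\ constant.

Embed $M$ isometrically in some $\R^{d'}$. Using a fixed tubular projection and a fixed cut-off, extend each smooth $h:M\to M$ to a compactly supported map $\tilde h:\R^{d'}\to\R^{d'}$. For a map $g$ between Euclidean domains let $\|g\|_\ell=\max\{1,\|Dg\|_\infty,\dots,\|D^\ell g\|_\infty\}$, and put $\|h\|_\ell=\|\tilde h\|_\ell$. We assume the following.
\begin{itemize}
\item[(H1)] $\E\log\|f_1\|_\ell+\E\log\|f_1^{-1}\|_\ell<\infty$ for every $\ell$.
\item[(H2)] For every $\delta>0$, the laws of $(f_1x,f_1y)$ and of $(f_1^{-1}x,f_1^{-1}y)$ have densities on $M\times M$ which are bounded uniformly over $\dist(x,y)\ge\delta$.
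\end{itemize}
Both conditions are symmetric under passing to the inverse system. Taking marginals, we see that $f_1x$ has a density bounded by a constant $C_0$ independent of $x$.

\begin{rem}\label{rem:noise}
The assumptions hold in the following two situations.

(a) $f_1=g_\xi$, where $g_\xi$ is a smooth family of diffeomorphisms, $\xi$ has a bounded density on a compact cube, and $\xi\mapsto(g_\xi x,g_\xi y)$ is a submersion for all $x\ne y$. Differentiating $g_\xi\circ g_\xi^{-1}=\mathrm{id}$ shows that the inverses have the same property, and compactness gives (H2).

(b) $f_1$ is the time-one map of $dX=V_0(X)\,dt+\sum_{i=1}^mV_i(X)\circ dW^i$, where the $V_i$ are smooth and the fields $(V_i(x),V_i(y))$, $i\ge1$, together with their iterated brackets span $T_xM\times T_yM$ for $x\neq y$. For (H1), and for the fact that $f_1^{-1}$ has the law of the time-one map for the fields $-V_i$, see \cite{Ku}. (H2) is Malliavin's density bound, which needs the bracket condition only at the starting point and is locally uniform in it \cite{KS,Ta}.
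\end{rem}

For an invertible linear map $T$ with singular values $\sigma_1\ge\dots\ge\sigma_d$, let
\[
 \Phi^s(T)=\sigma_1\cdots\sigma_k\,\sigma_{k+1}^{\theta},\qquad s=k+\theta\in[0,d],\quad k\in\N_0,\ 0\le\theta<1 .
\]
Then $\Phi^k(T)=\|\wedge^kT\|$ and $\Phi^{k+\theta}=(\Phi^k)^{1-\theta}(\Phi^{k+1})^\theta$, so $\Phi^s$ is submultiplicative. Moreover,
\begin{equation}\label{eq:dual}
 \Phi^s(T)=|\det T|\,\Phi^{d-s}(T^{-1}).
\end{equation}
Put $L_n=\sup_x\max\{\|D_xf_n\|,\|D_xf_n^{-1}\|\}\ge1$ and $\Lambda=\E\log L_1$.

Let $Q\subseteq M$ be a compact set of positive volume with $f_1Q\subseteq Q$ a.s. The main case is $Q=M$. We allow general $Q$ in Lemma \ref{lem:P}, Proposition \ref{prop:energy} and Lemmas \ref{lem:cover} and \ref{lem:null}, for use in Section \ref{sec:global}. For compact $B\subseteq Q$ define
\[
 Z^B_{i,j}(s)=\int_B\Phi^s(D_xf_{i,j})\,dx,\qquad Z_{i,j}(s)=Z^Q_{i,j}(s).
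\]
We drop the argument $s$ when it is fixed. Given a block length $N\in\N$, we set
\begin{equation}\label{eq:blocks}
 h_j=f_{jN,(j+1)N},\qquad \zeta_j=C_0\,L_{jN+1}^d\,Z_{jN+1,(j+1)N}(s).
\end{equation}
The pairs $(h_j,\zeta_j)$ are i.i.d. We often use that $\max_{i\le n}|X_i|=o(n)$ a.s.\ for identically distributed integrable $X_i$. In particular, moving a time $n$ to a neighbouring multiple of $N$ costs only a factor $e^{o(n)}$ in our estimates.

\begin{lemma}\label{lem:P}
There is a function $P:[0,d]\to\R$, the \emph{pressure}, such that
\[
 \frac1n\log Z_{0,n}(s)\to P(s)\ \text{ in }L^1,\qquad \limsup_{n\to\infty}\frac1n\log Z_{-n,0}(s)\le P(s)\ \text{ a.s.},
\]
and $N^{-1}\E\log\zeta_0\to P(s)$ uniformly in $s$ as $N\to\infty$. It is $\Lambda$-Lipschitz, convex on each interval $[k,k+1]$, and $P(0)=0\ge P(d)$. If $Q=M$, then $P(d)=0$ and $\bar P(s)=P(d-s)$.
\end{lemma}

\begin{proof}
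Bound the derivative of the first map of a block by its Lipschitz constant, and average over the image of $x$ under that map. This gives
\begin{equation}\label{eq:one}
 \E\big[\Phi^s(D_xh_j)/\zeta_j\big]\le1\qquad\text{for all }x\in Q.
\end{equation}
Let $e_n=\E\log Z_{0,n}$, so that $|e_{n+1}-e_n|\le d\Lambda$. By \eqref{eq:one}, independence and Jensen's inequality,
\[
 e_{n+N}\le e_n+\E\log\zeta_0\le e_n+e_N+\log C_0+2d\Lambda .
\]
Hence $e_n/n$ has a finite limit $P(s)$, which is also the limit of $N^{-1}\E\log\zeta_0$. Iterating \eqref{eq:one}, we get for $i<j$
\begin{equation}\label{eq:many}
 \E\int_Q\prod_{l=i}^{j-1}\frac{\Phi^s(D_{x_l}h_l)}{\zeta_l}\,dx\le1,\qquad x_l=f_{iN,lN}x .
\end{equation}
By the Borel--Cantelli lemma, $Z_{-jN,0}\le j^2\zeta_{-j}\cdots\zeta_{-1}$ for large $j$. The law of large numbers and $N\to\infty$ give the almost sure upper bound. The variables $n^{-1}\log Z_{-n,0}$ are uniformly integrable and their means tend to $P(s)$, so they converge in $L^1$.

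All the functions $e_n/n$ are $\Lambda$-Lipschitz in $s$, which gives the uniformity and the Lipschitz bound. Convexity follows from H\"older's inequality. Finally $Z_{0,n}(0)=\vol Q\ge Z_{0,n}(d)$, and for $Q=M$ a change of variables in \eqref{eq:dual} gives $Z_{-n,0}(s)=\bar Z_{0,n}(d-s)$.
\end{proof}

We fix a countable family $\cB$ of closed geodesic balls whose interiors form a base of $M$. We also fix finitely many smooth embeddings $\alpha:[0,1]^d\to M$ whose images cover $M$. The $t$-energy of a probability measure is $I_t(\nu)=\iint\dist(x,y)^{-t}\,\nu(dx)\nu(dy)$. It is lower semicontinuous in $\nu$, and a set carrying a measure of finite $t$-energy has Hausdorff dimension at least $t$. The sign $\lesssim$ hides deterministic constants which do not depend on times, points or radii.

\section{Positive pressure}\label{sec:pos}

\begin{thm}\label{thm:pos}
Let $Q=M$ and $P(\Delta)>0$. Then every weak $\Delta$-attractor has Hausdorff dimension strictly larger than $\Delta$.
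\end{thm}

The plan is to push forward the volume with weight $\Phi^\Delta$ and to bound the energy of the resulting measure. Two orbits ending close to each other are sorted by the last time at which they were far apart. At that time (H2) makes them independent. Afterwards they stay together, and Lemma \ref{lem:yomdin} applies. The same energy bound for the inverse system then shows that the measure concentrates on the attractor.

We use the following theorem of Yomdin in the form given to it by Gromov; see \cite[Theorem 2.1]{Yo}, \cite[Section 3]{Gr}, and \cite{BN} for the underlying algebraic lemma.

\medskip
\noindent\emph{For $\ell,k,d'\in\N$ there is a constant $C_Y$ such that, for every $C^\ell$ map $g:[0,1]^k\to\R^{d'}$, the set $\{|g|\le1\}$ is covered by the images of at most $C_Y\|g\|_\ell^{k/\ell}$ maps $\psi:[0,1]^k\to[0,1]^k$ of class $C^\ell$ with $\|g\circ\psi\|_\ell=1$.}
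\medskip

Given $\delta\in(0,1]$, call $x$ and $y$ \emph{$(i,j)$-close} if $\dist(f_{i,l}x,f_{i,l}y)<\delta$ for all $i\le l\le j$.

\begin{lemma}\label{lem:yomdin}
Let $t\in[0,d]$ and $\eps>0$. For sufficiently small $\delta$ the random variables
\[
 V_{i,j}=\sup_{x,z\in M,\ 0<r\le1}\ r^{\eps-t}\int\one\{y\text{ is $(i,j)$-close to }x,\ \dist(f_{i,j}y,z)<r\}\,\Phi^t(D_yf_{i,j})\,dy
\]
are finite, and $\limsup_{m\to\infty}m^{-1}\log V_{-m,0}\le\eps$ a.s.
\end{lemma}

\begin{proof}
By H\"older's inequality it suffices to treat integers $t=k$, and $k=0$ is trivial. Let $g_0:[0,1]^k\to\R^{d'}$ and $g_1,\dots,g_q:\R^{d'}\to\R^{d'}$ be smooth, and put $G_i=g_i\circ\dots\circ g_0$. Then
\begin{equation}\label{eq:yom}
 \int_{[0,1]^k}\one\{|G_i(u)|\le1\text{ for }0\le i\le q\}\,\|\wedge^kD_uG_q\|\,du\le\prod_{i=0}^qC_1\|g_i\|_\ell^{k/\ell},
\end{equation}
with $C_1=C_1(\ell,k,d')\ge1$. Indeed, if $\|G_{i-1}\circ\psi\|_\ell=1$, then $\|G_i\circ\psi\|_\ell\lesssim\|g_i\|_\ell$ by the chain rule, and Yomdin's theorem can be applied to $G_i\circ\psi$. By induction, the right-hand side bounds the number of pieces needed to cover the domain of integration. By the area formula each piece contributes at most $1$.

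In each parametrization $\alpha$, the function $\Phi^k(Df_{-m,0})$ is bounded by a constant times the sum of the $k$-dimensional Jacobians of $f_{-m,0}\circ\alpha$ along the coordinate $k$-planes. By Fubini's theorem it is enough to bound the integral of one such Jacobian over one slice of the cube parallel to such a plane. Let $g_0$ be the restriction of $\delta^{-1}(\alpha-x)$ to this slice.

Cut the time interval $(-m,0]$ into an initial block of length less than $N$ and $\lfloor m/N\rfloor$ blocks of length $N$. For a block, let $F$ be the composition of its maps $\tilde f_l$, and let $w$ be the position of the orbit of $x$ at its beginning. To this block we assign the map
\[
 g(v)=\delta^{-1}\big(F(w+\delta v)-F(w)\big),\qquad \|g\|_\ell\le H_\delta:=\max\Big\{1,\max_{1\le i\le\ell}\delta^{i-1}\|D^iF\|_\infty\Big\}.
\]
As the last map we take $v\mapsto r^{-1}(f_{-m,0}x+\delta v-z)$, whose norm is at most $1/r$. The composition of all these maps is $r^{-1}(f_{-m,0}\circ\alpha-z)$, and the points counted in $V_{-m,0}$ satisfy all constraints in \eqref{eq:yom}. So the integral in $V_{-m,0}$ is
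\[
 \lesssim r^{k-k/\ell}\prod_{\text{blocks}}C_1H_\delta^{k/\ell}.
\]
By (H1), $\log H_\delta$ is integrable. As $\delta\downarrow0$ it decreases to a limit which is at most the sum of $\log\|f_l\|_1$ over the block. Put $\Lambda'=1+\E\log\|f_1\|_1$. Choose first $\ell$ with $k\Lambda'/\ell\le\eps/2$, then $N$ with $\log C_1\le\eps N/2$, and then $\delta$ with $\E\log H_\delta\le N\Lambda'$ for a full block. The law of large numbers completes the proof.
\end{proof}

For fixed $t$ and a compact $B\subseteq Q$ of positive volume, let $\nu_n^B$ be the image under $f_{0,n}$ of the probability measure $\one_B(x)\,\Phi^t(D_xf_{0,n})\,dx/Z^B_{0,n}(t)$.

\begin{prop}\label{prop:energy}
Suppose that $p:=P(t)>0$. There is $t'>t$ with the following property. If $E$ is any event with
\[
 \limsup_{n\to\infty}\P\big(E\cap\{Z^B_{0,n}(t)\ge e^{5pn/6}\}\big)>0,
\]
then there is $u<\infty$ such that $\limsup_{n\to\infty}\P\big(E\cap\{I_{t'}(\nu_n^B)\le u\}\big)>0$.
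\end{prop}

\begin{proof}
Let $\eta=p/(12\Lambda)$ and $t'=t+\eta/2$. Since $P(d)\le0$ and $P$ is $\Lambda$-Lipschitz, $t+\eta\le d$. Take $\delta$ and $V_{i,j}$ from Lemma \ref{lem:yomdin} for the exponent $t+\eta$ and some $\eps<\min\{p/12,\eta/2\}$. Put $W_{i,j}=V_{i,j}\prod_{i<l\le j}L_l^\eta$ and
\[
 \Psi_{i,n}(x,y)=\one\{x,y\text{ are $(i,n)$-close}\}\,\frac{\Phi^t(D_xf_{i,n})\,\Phi^t(D_yf_{i,n})}{\dist(f_{i,n}x,f_{i,n}y)^{t'}} .
\]
We have $\Phi^t(T)\le\|T^{-1}\|^\eta\Phi^{t+\eta}(T)$ and $t'<t+\eta-\eps$. Integrating in $y$ and summing over dyadic values of the distance therefore gives
\begin{equation}\label{eq:Psi}
 \iint_{Q\times Q}\Psi_{i,n}\,dx\,dy\lesssim Z_{i,n}W_{i,n}.
\end{equation}
Since $p+\eps+\eta\Lambda<7p/6$, Lemmas \ref{lem:P} and \ref{lem:yomdin} show that
\[
 \Theta_n=\sup_{m\ge0}\ e^{-7pm/6}L_{n-m}^{2d}\,Z_{n-m,n}\,W_{n-m,n}
\]
is a.s.\ finite. Its law does not depend on $n$.

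\medskip
\noindent\textbf{Step 1: the energy at record times.} Call $n$ a \emph{record} if $Z^B_{0,j}\le e^{-2p(n-j)/3}Z^B_{0,n}$ for all $0\le j\le n$. Write $I_{t'}(\nu^B_n)$ as an integral over initial points $x,y\in B$, with orbits $x_j,y_j$. Sort the pairs by the last time $j\le n$ at which $\dist(x_j,y_j)\ge\delta$.

Pairs with $j=n$ contribute at most $\delta^{-t'}$. Pairs for which there is no such time contribute $\lesssim Z_{0,n}W_{0,n}/(Z^B_{0,n})^2$, by \eqref{eq:Psi}. By submultiplicativity, pairs with a given $j<n$ contribute at most $L_{j+1}^{2d}X_{j,n}/(Z^B_{0,n})^2$, where
\[
 X_{j,n}=\iint_{B\times B}\one\{\dist(x_j,y_j)\ge\delta\}\,\Phi^t(D_xf_{0,j})\,\Phi^t(D_yf_{0,j})\,\Psi_{j+1,n}(f_{j+1}x_j,f_{j+1}y_j)\,dx\,dy .
\]
The map $f_{j+1}$ enters only through the two arguments of $\Psi_{j+1,n}$. Averaging over this map alone, and using (H2) and \eqref{eq:Psi}, we find that
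\[
 U_{j,n}=\frac{X_{j,n}}{(Z^B_{0,j})^2\,Z_{j+1,n}\,W_{j+1,n}}\qquad\text{satisfies}\qquad\E U_{j,n}\lesssim1 .
\]
If $n$ is a record, then $(Z^B_{0,j}/Z^B_{0,n})^2\le e^{-8p(n-j)/6}$ for all $j\le n$, and hence
\[
 I_{t'}(\nu^B_n)\lesssim1+\Theta_n\Big((\vol B)^{-2}+\sum_{j<n}e^{-p(n-j)/6}\,U_{j,n}\Big).
\]
The right-hand side is tight in $n$. Thus
\begin{equation}\label{eq:tight}
 \lim_{u\to\infty}\ \sup_n\ \P\big(n\text{ is a record},\ I_{t'}(\nu_n^B)>u\big)=0 .
\end{equation}

\noindent\textbf{Step 2: records are frequent.} This is the argument of Pliss \cite{Pl}. The sequence $\log Z^B_{0,j}-2pj/3$ starts at a non-positive value. Its running maximum increases only at records $j$, and there by at most $d\log L_j$. Choose $H>0$ with $\E(d\log L_1-H)^+<p/12$. If $Z^B_{0,n}\ge e^{5pn/6}$, then
\[
 \frac{pn}6\le H\cdot\#\{1\le j\le n:\ j\text{ is a record}\}+\sum_{j=1}^n(d\log L_j-H)^+ .
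\]
So there are at least $pn/(12H)$ records, outside an event whose probability tends to zero. The hypothesis on $E$ now gives
\[
 \limsup_{n\to\infty}\frac1n\sum_{j=1}^n\P\big(E\cap\{j\text{ is a record}\}\big)>0 .
\]
Together with \eqref{eq:tight} this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $A$ be a weak $\Delta$-attractor, $t=\Delta$, $p=P(\Delta)$ and $\mu_n=\nu_n^M\circ\vartheta^{-n}$. We first show that, for every $B\in\cB$,
\begin{equation}\label{eq:support}
 \one_E\,\mu_n(B)\to0\ \text{ in probability},\qquad\text{where }E=\{B\cap A=\emptyset\}.
\end{equation}
By \eqref{eq:dual} we have $\mu_n(B)=\bar Z^B_{0,n}(d-\Delta)/Z_{-n,0}(\Delta)$. The denominator is $e^{(p+o(1))n}$ in probability, and $\bar P(d-\Delta)=p$. If \eqref{eq:support} fails, Proposition \ref{prop:energy} therefore applies to the inverse system, with exponent $d-\Delta$. It yields $u<\infty$ and $c>0$ such that, for infinitely many $n$, the following has probability at least $c$: the event $E$ occurs, and $f_{-n,0}^{-1}B$ carries a probability measure with $(d-\Delta)$-energy at most $u$.

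Let $\Gamma\subseteq[0,1]^d$ be the limit set of dyadic fractal percolation with retention probability $2^{\Delta-d}$, independent of $\omega$. The expected number of retained cubes of level $l$ is $2^{l\Delta}$, so $\dim_H\Gamma\le\Delta$ a.s. By the second moment method, $\Gamma$ meets a compact subset of the cube that carries a probability measure $\nu$ with probability at least a constant times $1/I_{d-\Delta}(\nu)$; see \cite{Ly,Pe}. Put $C=\bigcup_\alpha\alpha(\Gamma)$. Then, for the same $n$, the event
\[
 E\cap\{f_{-n,0}C\cap B\ne\emptyset\}
\]
has joint probability bounded away from zero. But for almost every fixed $C$ its $\P$-probability tends to zero, because $\dist(f_{-n,0}C,A)\to0$ in probability. By dominated convergence this is a contradiction, and \eqref{eq:support} follows.

Now apply Proposition \ref{prop:energy} to the original system, with $B=M$ and $E=\Omega$. Along a subsequence we get $\P(I_{t'}(\mu_n)\le u)\ge c>0$, for new constants $u$ and $c$. Passing to a further subsequence, we may assume that \eqref{eq:support} holds almost surely for all $B\in\cB$. With probability at least $c$, infinitely many of these $\mu_n$ have energy at most $u$. A weak limit point of them has finite $t'$-energy, and gives no mass to the interior of any $B\in\cB$ disjoint from $A$. It is thus carried by $A$, and $\dim_HA\ge t'>\Delta$.
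\end{proof}

\section{Negative pressure}\label{sec:neg}

For $Q=M$, a \emph{gap} is a connected component $(a,b)$ of $\{P<0\}$. Its endpoints are zeros of $P$. For any zero $z$ put
\[
 z_-=\sup\big(\{0\}\cup\{t<z:P(t)\neq0\}\big),\qquad z_+=\inf\big(\{d\}\cup\{t>z:P(t)\ne0\}\big).
\]

\begin{thm}\label{thm:neg}
Let $Q=M$ and let $(a,b)$ be a gap. There are non-empty, disjoint, invariant compact random sets $A$ and $R$, measurable with respect to the past and the future respectively, with the following properties.
\begin{itemize}
\item[(i)] If $C$ is a compact random set disjoint from $R$, then $\dist(f_{0,n}C,A\circ\vartheta^n)\to0$ in probability.
\item[(ii)] $A=A_\Delta$ for every $\Delta\in[a,b)$.
\item[(iii)] Almost surely,
\[
 a_-\le\dim_HA\le\overline{\dim}_BA\le a,\qquad d-b_+\le\dim_HR\le\overline{\dim}_BR\le d-b .
\]
\item[(iv)] For $b_+<\Delta\le d$, every weak $\Delta$-attractor has Hausdorff dimension at least $b$. In particular, $A$ is not one.
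\end{itemize}
\end{thm}

\begin{rem}\label{rem:flat}
We have $a_-=a$ unless $P$ vanishes identically on a left neighbourhood of $a$. Since $P$ is convex on each $[k,k+1]$ and negative to the right of $a$, this can happen only if $a$ is an integer. Likewise $b_+=b$ unless $b$ is an integer and $P$ vanishes on a right neighbourhood of $b$. Apart from these cases, all inequalities in (iii) are equalities. In every case, Theorems \ref{thm:pos} and \ref{thm:neg} show that $\dim_HA_\Delta-\Delta$ has the sign of $P(\Delta)$ whenever $P(\Delta)\ne0$.
\end{rem}

\begin{cor}\label{cor:sync}
If $a=0$, then $A$ is finite. Almost surely, $\dist(f_{0,n}x,A\circ\vartheta^n)\to0$ exponentially fast and locally uniformly in $x\in M\setminus R$, while this distance does not tend to zero for any $x\in R$. In particular, $A$ is the minimal forward $\Delta$-attractor for $0\le\Delta<b$.
\end{cor}

\begin{rem}
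There is a gap with $a=0$ under the usual condition of negative exponents, namely if $L_1$ has a finite moment of positive order and $\sup_x\E\log\|D_xf_{0,N}\|<0$ for some $N$. Indeed, in that case $\sup_x\E\|D_xf_{0,N}\|^s<1$ for all small $s>0$.
\end{rem}

The proof of Theorem \ref{thm:neg} has three parts. We first follow a cover of a set through time and show that small $s$-dimensional content tends to decay. The repeller consists of the points near which it does not, and the attractor is the repeller of the inverse system. Next we show that a set whose content decays forwards in time avoids a set whose content decays backwards. This gives attraction. Finally we prove the lower bounds on the dimensions.

For compact $K\subseteq Q$ let $\cH^s_\infty(K)$ be the infimum of $\sum\rho_i^s$ over all finite covers of $K$ by closed balls with radii $\rho_i>0$ and centres in $Q$. It vanishes exactly when the $s$-dimensional Hausdorff measure of $K$ does.

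\begin{lemma}\label{lem:cover}
There are constants $c\in(0,1)$ and $C_2\ge2^d$ with the following property. Let $h$ be a diffeomorphism with $hQ\subseteq Q$, let $x\in Q$, $s\in(0,d]$ and
\[
 \rho\le r(h):=c\,\big(\|h\|_2+\|h^{-1}\|_1\big)^{-3},\qquad\tau=\sigma_{\lceil s\rceil}(D_xh).
\]
Then $\sigma_{\lceil s\rceil}(D_yh)\le2\tau$ for $y\in B(x,\rho)$. Moreover, $h(B(x,\rho)\cap Q)$ is covered by at most $C_2\Phi^s(D_xh)\tau^{-s}$ balls of radius $\tau\rho$ with centres in $Q$.
\end{lemma}

\begin{proof}
Use normal coordinates at $x$ and $hx$, and write $\sigma_i=\sigma_i(D_xh)$. On the ball, $Dh$ differs from $D_xh$ by $\lesssim\|h\|_2^2\rho\le c\,\sigma_d$. For small $c$ this gives the first claim, and shows that the image lies in a box with half-sides $2\sigma_i\rho$. Cut the box into cubes of diameter at most $\tau\rho/2$. Their number is $\lesssim\prod_{i<\lceil s\rceil}(\sigma_i/\tau)=\Phi^s(D_xh)\tau^{-s}$. Choose a centre in each cube that meets $Q$.
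\end{proof}

We call the covering balls the \emph{children} of $B(x,\rho)$. They can be chosen measurably, by taking the first admissible list of centres from a countable dense subset of $Q$.

Fix a compact set $J\subseteq\{P<0\}$. By Lemma \ref{lem:P} we can choose the block length $N$ in \eqref{eq:blocks} so that $\E\log(C_2\zeta_0)\le-2$ for all $s\in J$. Fix $s\in J$. By (H1), $\log r(h_0)$ is integrable, and so
\[
 G=\sup_{j\ge0}\ e^j\,r(h_j)^{-s}\prod_{i=0}^{j-1}C_2\zeta_i<\infty\qquad\text{a.s.}
\]
A finite family $\cG_0$ of balls with centres in $Q$ generates a \emph{tree}. The generation $\cG_{j+1}$ consists of the children under $h_j$ of those balls of $\cG_j$ whose radius is at most $r(h_j)$. Note that $\cG_j$ depends only on $h_0,\dots,h_{j-1}$. Let $S_j$ be the sum of the $s$-th powers of the radii in $\cG_j$. We call the tree \emph{regular} if
\[
 S_j\le e^{-j}r(h_j)^s\qquad\text{for all }j\ge0 .
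\]
In a regular tree no ball is ever discarded. Hence, if $\cG_0$ covers $K\subseteq Q$, then $\cG_j$ covers $f_{0,jN}K$.

By Lemma \ref{lem:cover} and \eqref{eq:one}, $S_j/\prod_{i<j}C_2\zeta_i$ is a non-negative supermartingale. If it never exceeds $1/u$ and $G\le u$, the tree is regular. The maximal inequality gives
\begin{equation}\label{eq:regular}
 \P(\text{the tree is not regular},\ G\le u)\le uS_0 .
\end{equation}
In particular, the probability of a regular tree tends to one as $S_0\to0$, uniformly in $\cG_0$.

\begin{lemma}\label{lem:null}
There is $\kappa>0$, depending only on $J$ and $N$, with the following property. Let $s\in J$ and let $K\subseteq Q$ be compact. Almost surely on the event $\{\inf_n\cH^s_\infty(f_{0,n}K)=0\}$,
\[
 \cH^{s-\kappa}_\infty(f_{0,n}K)\to0\text{ exponentially fast},\qquad\limsup_{n\to\infty}\frac1n\log Z^K_{0,n}(t)\le-\frac1N\quad\text{for }t\in[s,d].
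\]
\end{lemma}

\begin{proof}
Suppose first that $K$ is covered by the initial generation of a regular tree, whose smallest radius is $\rho_*$. The radii in $\cG_j$ are at least $\rho_*\prod_{l=1}^{jN}L_l^{-1}$. Hence
\[
 \cH^{s-\kappa}_\infty(f_{0,jN}K)\le e^{-j}\rho_*^{-\kappa}\prod_{l=1}^{jN}L_l^\kappa ,
\]
which decays exponentially if $\kappa<\min J$ and $\kappa N\Lambda<1$.

For $x\in K$, the points $x_i=f_{0,iN}x$ lie in a line of descent of balls, with radii $\rho_i\le1$. By Lemma \ref{lem:cover},
\[
 \prod_{i<j}\sigma_{\lceil s\rceil}(D_{x_i}h_i)\le2^j\rho_j/\rho_0\le2^j/\rho_* .
\]
Since $\Phi^t\le\Phi^s\sigma_{\lceil s\rceil}^{t-s}$ for $t\ge s$, we get
\[
 Z^K_{0,jN}(t)\le\rho_*^{-d}\,2^{dj}\int_Q\prod_{i<j}\Phi^s(D_{x_i}h_i)\,dx .
\]
By \eqref{eq:many} and the Borel--Cantelli lemma, this is eventually at most $\rho_*^{-d}j^2\prod_{i<j}C_2\zeta_i$. The second claim follows.

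In general, stop at the first $n$ with $\cH^s_\infty(f_{0,n}K)<\eps$, and start a tree at that time from a cover with $S_0<\eps$. By the strong Markov property and \eqref{eq:regular}, the conditional probability that it is not regular tends to zero with $\eps$. Finitely many initial steps do not affect the conclusions.
\end{proof}

For the rest of this section let $Q=M$, let $(a,b)$ be a gap and let $s\in(a,b)$.

\begin{defn}
A compact set $K$ is \emph{null} if $\cH^s_\infty(f_{0,n}K)\to0$, and \emph{backward null} if $\cH^{d-s}_\infty(f_{-n,0}^{-1}K)\to0$. Let $R$ be the complement of the union of the interiors of all null balls in $\cB$. Let $A$ be defined in the same way from the backward null balls.
\end{defn}

Thus $x\notin R$ if and only if $x$ has a null neighbourhood. So $R$ is an invariant compact random set, measurable with respect to the future. It is non-empty, because finite unions of null sets are null and $M$ is not null. By Lemma \ref{lem:null}, $s$ can be lowered in steps of uniform size within any compact subinterval of the gap. Hence $R$ is a.s.\ independent of the choice of $s\in(a,b)$. The inverse system has the gap $(d-b,d-a)$, and passing to it exchanges $A$ and $R$. The corresponding statements therefore hold for $A$.

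\begin{lemma}\label{lem:upper}
Almost surely $\overline{\dim}_BR\le d-b$ and $\overline{\dim}_BA\le a$. If $C$ is a compact set which is deterministic or measurable with respect to the past, and $\dim_HC<b$, then $C\cap R=\emptyset$ a.s.
\end{lemma}

\begin{proof}
A ball that belongs to the initial generation of a regular tree is a.s.\ null, so its interior misses $R$. Cover $M$ by the interiors of $O(\rho^{-d})$ balls of radius $\rho$, and start a separate tree from each. By \eqref{eq:regular}, the expected number of irregular trees on $\{G\le u\}$ is $\lesssim u\rho^{s-d}$. The Borel--Cantelli lemma along $\rho=2^{-l}$ gives $\overline{\dim}_BR\le d-s$. Let $s\uparrow b$. The bound for $A$ is symmetric.

If $C$ is deterministic and $\dim_HC<s<b$, then $C$ is covered by the interiors of a family of balls with arbitrarily small $S_0$. So $C\cap R=\emptyset$ a.s.\ by \eqref{eq:regular}. For random $C$, condition on the past.
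\end{proof}

\begin{lemma}\label{lem:cross}
For all compact $K,K'\subseteq M$,
\[
 \P\big(K\text{ is null for }\omega,\ K'\text{ is backward null for }\vartheta^n\omega,\ f_{0,n}K\cap K'\ne\emptyset\big)\to0 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that for every $\eta>0$ there is $\eps>0$ such that
\begin{equation}\label{eq:cross}
 \cH^s_\infty(C)<\eps,\quad\cH^{d-s}_\infty(C')<\eps\qquad\Longrightarrow\qquad\limsup_{n\to\infty}\P(f_{0,n}C\cap C'\neq\emptyset)\le\eta
\end{equation}
for deterministic compact sets $C,C'$. Choose $N$ large enough for both directions of time. Grow a tree $(\cG_j)$ forwards from a cover of $C$ at time $0$, with exponent $s$. Grow a tree $(\cG'_j)$ backwards from a cover of $C'$ at time $n$, with exponent $d-s$ and sums $S_j'$. For small $\eps$, both are regular with probability at least $1-\eta$.

Let $q=\lfloor n/N\rfloor-1$. For $0\le j\le q$, the generation $\cG_j$ lives at time $jN$ and $\cG'_{q-j}$ lives at time $n-(q-j)N$. The map
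\[
 F_j=f_{jN,\,n-(q-j)N}
\]
between these times consists of at least $N$ and fewer than $2N$ steps, and it is independent of the pair $(\cG_j,\cG'_{q-j})$. Put $\beta=1/(4dN)$. With probability tending to one, every product of at most $2N$ consecutive numbers among $L_1,\dots,L_n$ is at most $e^{\beta n}$.

Suppose that this bound holds, that both trees are regular, and that an orbit leads from $C$ to $C'$. It follows a line of descent $B(y_j,\rho_j)\in\cG_j$ in the first tree and a line of descent $B(y'_j,\rho'_j)\in\cG'_j$ in the second. Consider the ratios
\[
 u_j=\rho_j/\rho'_{q-j},\qquad0\le j\le q .
\]
The radii in generation $q$ are exponentially small, while those in generation $0$ come from fixed finite sets. So $u_0\ge1>u_q$ for large $n$. Also $u_{j+1}\ge e^{-2\beta n}u_j$. At the last $j$ with $u_j\ge1$ we therefore have two balls $B(y,\rho)\in\cG_j$ and $B(y',\rho')\in\cG'_{q-j}$ with
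\begin{equation}\label{eq:meet}
 \rho'\le\rho\le e^{2\beta n}\rho',\qquad\dist(F_jy,y')\le2e^{\beta n}\rho .
\end{equation}

Now fix $j$ and condition on $\cG_j$ and $\cG'_{q-j}$. The point $F_jy$ has density at most $C_0$. So a given pair of balls satisfies \eqref{eq:meet} with conditional probability
\[
 \lesssim e^{d\beta n}\rho^d\le e^{3d\beta n}\rho^s(\rho')^{d-s}.
\]
Regularity implies $S_jS'_{q-j}\le e^{-q}$, an event determined by the conditioning. Summing over pairs of balls and over $j$, we see that the situation described above has probability $\lesssim(q+1)e^{3d\beta n-q}$. This tends to zero, which proves \eqref{eq:cross}.

\medskip
\noindent\textbf{Step 2.} Given $\eta$ and $\eps$, choose $m$ so large that each of the events
\[
 \{K\text{ is null},\ \cH^s_\infty(f_{0,m}K)\ge\eps\},\qquad\{K'\text{ is backward null},\ \cH^{d-s}_\infty(f_{-m,0}^{-1}K')\ge\eps\}
\]
has probability at most $\eta$. For $n\ge2m$, the pair $C=f_{0,m}K$, $C'=f_{n-m,n}^{-1}K'$ is independent of $f_{m,n-m}$, and its law does not depend on $n$. By \eqref{eq:cross} and Fatou's lemma, the upper limit of the probability in the lemma is at most $3\eta$.
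\end{proof}

The last lemma deals with zeros that separate two gaps, where Theorem \ref{thm:pos} gives no information.

\begin{lemma}\label{lem:bridge}
If $s'<s$, $P(s')<0$ and $\dim_HA<s'$, then $P<0$ on $[s',s]$.
\end{lemma}

\begin{proof}
Let $R'$ be the repeller of the gap containing $s'$. By Lemma \ref{lem:upper}, $A\cap R'=\emptyset$ a.s. So $M$ is a.s.\ covered by finitely many balls of $\cB$, each of which is backward null for $s$ or null for $s'$. There are countably many such covers. Hence there are deterministic compact sets with $K\cup K'=M$ such that the event
\[
 E=\{K\text{ is null for }s',\ K'\text{ is backward null for }s\}
\]
has positive probability.

Fix $t\in[s',s]$, and split the integral $Z_{-n,n}(t)$ according to whether $x_0=f_{-n,0}x$ lies in $K$ or in $K'$. The first part is at most $L_0^dX_n$, where
\[
 X_n=\int\Phi^t(D_xf_{-n,-1})\,\one_K(x_0)\,\Phi^t(D_{x_0}f_{0,n})\,dx .
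\]
Averaging over $f_0$ alone gives at most $C_0Z_{-n,-1}(t)Z^K_{0,n}(t)$. By Markov's inequality and Lemmas \ref{lem:P} and \ref{lem:null}, there is $c>0$ such that the first part is at most $e^{(P(t)-c)n}$ on $E$, outside an event whose probability tends to zero. By \eqref{eq:dual}, the second part is the corresponding integral for the inverse system with exponent $d-t\ge d-s$. It thus obeys a bound of the same form. Since $Z_{-n,n}(t)=e^{(2P(t)+o(1))n}$ in probability, we conclude that $2P(t)\le P(t)-c$ for some $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Lemma \ref{lem:upper} gives the upper bounds in (iii). Applied to $C=A$, it also gives $A\cap R=\emptyset$.

(i) Let $\delta>0$ and $C'=\{y:\dist(y,A)\ge\delta\}$. By compactness, $C$ is covered by finitely many null balls of $\cB$, and $C'$ by finitely many backward null ones. Outside an event of arbitrarily small probability, these balls come from a fixed finite subfamily of $\cB$. By Lemma \ref{lem:cross}, the probability that $f_{0,n}C$ meets $C'\circ\vartheta^n$ tends to zero.

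(ii) By (i) and Lemma \ref{lem:upper}, $A$ is a weak $\Delta$-attractor for every $\Delta<b$. Let $A'$ be any weak $\Delta$-attractor with $\Delta\ge a$, and let $\eps>0$. Choose a compact random set $A''$, depending only on finitely many coordinates $(\omega_i)_{|i|\le m}$, whose expected Hausdorff distance from $A'$ is at most $\eps$. The functions
\[
 \gamma_n(C)=\E\dist(f_{0,n}C,A''\circ\vartheta^n)
\]
satisfy $\limsup_n\gamma_n(C)\le\eps$ whenever $\dim_HC\le\Delta$. For $n>m$, the set $A$ is independent of $(f_{0,n},A''\circ\vartheta^n)$, so invariance gives $\E\dist(A,A'')=\E\gamma_n(A)$. Since $\dim_HA\le a\le\Delta$, Fatou's lemma yields $\E\dist(A,A')\le2\eps$. Hence $A\subseteq A'$ a.s.

(iii) Let $t<a$ with $P(t)\ne0$. If $P(t)>0$, then $\dim_HA>t$ by Theorem \ref{thm:pos}, because $A$ is a weak $t$-attractor. If $P(t)<0$, then $\dim_HA\ge t$ by Lemma \ref{lem:bridge}, because $P(a)=0$. Thus $\dim_HA\ge a_-$. The bound for $R$ follows by passing to the inverse system.

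(iv) Choose $t\in(b,\Delta)$ with $P(t)\neq0$. Every weak $\Delta$-attractor contains $A_t$. If $P(t)>0$, then $\dim_HA_t>t$. Otherwise $t$ lies in a gap $(a',b')$ with $a'_-\ge b$, and $\dim_HA_t\ge b$ by (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sync}]
Take $s<\min\{b,1\}$. A connected compact set satisfies $\diam K\le2\cH^s_\infty(K)^{1/s}$. By Lemma \ref{lem:null}, the images of null balls in $\cB$ therefore shrink exponentially fast. Finitely many null balls cover $A$. So $A\circ\vartheta^n$ is covered by a number of sets which does not depend on $n$, with diameters tending to zero. By stationarity, $A$ is finite.

Let $B\in\cB$. On the event that $B$ misses $R$, the set $f_{0,n}B$ shrinks, and by (i) it approaches $A\circ\vartheta^n$ in probability. There is a random $\delta>0$ such that the $\delta$-neighbourhood of each point of $A$ lies in a null ball of $\cB$, and the sequence $\delta\circ\vartheta^n$ is stationary. Hence there is a.s.\ a time $n$ at which $f_{0,n}B$ and a point of $A\circ\vartheta^n$ lie in a common ball of $\cB$ that is null for $\vartheta^n\omega$. This ball shrinks exponentially, which proves the convergence.

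Points of $R$ stay in $R$. By recurrence, the smallest distance between $R\circ\vartheta^n$ and $A\circ\vartheta^n$ does not tend to zero. The last assertion follows from Lemma \ref{lem:upper} and (ii), since forward attractors are weak attractors.
\end{proof}

\section{The global attractor}\label{sec:global}

Let $Q$ again be any compact set of positive volume with $f_1Q\subseteq Q$ a.s., and let $P$ be its pressure. The RDS on $Q$ has the global pullback attractor
\[
 A^Q=\bigcap_{n\ge0}f_{-n,0}Q .
\]
In this section (H2) is needed only for $(f_1x,f_1y)$ with $x,y\in Q$.

\begin{thm}\label{thm:global}
Let $z$ be the largest zero of $P$ in $[0,d]$. Then $z_-\le\dim_HA^Q\le z$ a.s. In particular,
\[
 \dim_HA^Q=z ,
\]
unless $z$ is an integer and $P$ vanishes identically on a left neighbourhood of $z$.
\end{thm}

\begin{proof}
For the upper bound we may assume $z<d$, so that $P<0$ on $(z,d]$. Then
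\[
 \cH^d_\infty(f_{0,n}Q)\lesssim\vol(f_{0,n}Q)=Z_{0,n}(d)\to0\quad\text{in probability}.
\]
Let $s\in(z,d)$. Finitely many applications of Lemma \ref{lem:null} with $J=[s,d]$ give $\cH^s_\infty(f_{0,n}Q)\to0$ a.s. Since $A^Q\circ\vartheta^n\subseteq f_{0,n}Q$, stationarity yields $\cH^s_\infty(A^Q)=0$.

For the lower bound let $t<z$ with $P(t)\ne0$. Suppose first that $P(t)>0$, and apply Proposition \ref{prop:energy} with $B=Q$ and $E=\Omega$. With positive probability, infinitely many of the measures $\nu_n^Q\circ\vartheta^{-n}$ have $t'$-energy at most $u$. They are carried by the decreasing sets $f_{-n,0}Q$, so a weak limit point is carried by $A^Q$. Hence $\dim_HA^Q>t$.

Suppose now that $P(t)<0$ and $\dim_HA^Q<t$. By compactness, $\cH^t_\infty(f_{-n,0}Q)\to0$ a.s. Thus $\cH^t_\infty(f_{0,n}Q)\to0$ in probability. Lemma \ref{lem:null} with $K=Q$ then gives $P(z)<0$, a contradiction. The last statement follows as in Remark \ref{rem:flat}.
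\end{proof}

\section{An example}\label{sec:ex}

Let $M=\T^d=\R^d/\Z^d$ with $d\ge2$, and let $T\in\mathrm{SL}(d,\Z)$ have an eigenvalue off the unit circle. Let $\chi_\tau$ be the time-$\tau$ map of $\dot y=-\sin2\pi y$ on the circle, and put $\psi_\tau(x)=(\chi_\tau(x_1),\dots,\chi_\tau(x_d))$. Let $g_n$ be any i.i.d.\ diffeomorphisms homotopic to the identity which satisfy (H1) and (H2). For instance, by Remark \ref{rem:noise}(a) one may take
\[
 g_1(x)=x+\xi_0+\sum_{j=1}^d\big(\xi_j\cos2\pi x_j+\xi'_j\sin2\pi x_j\big),
\]
with independent vectors $\xi_j,\xi_j'$ that are uniformly distributed on a small cube around $0\in\R^d$. The maps
\[
 f_n=\psi_\tau\circ T\circ g_n
\]
again satisfy (H1) and (H2).

\begin{thm}\label{thm:ex}
For all sufficiently large $\tau$, the pressure has exactly $d$ gaps $(a_k,b_k)$, $k=0,\dots,d-1$. Here $a_0=0$, $b_{d-1}=d$ and
\[
 k-\tfrac12<b_{k-1}<k<a_k<k+\tfrac12\qquad\text{for }1\le k\le d-1 .
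\]
For $\Delta\in[a_k,b_k)$, the set $A_\Delta$ does not depend on $\Delta$ and has Hausdorff and box dimension $a_k$.
\end{thm}

Thus $A_0$ is finite and the global attractor is $\T^d$. Between them lie $d-1$ different minimal $\Delta$-attractors whose dimension is the non-integer number $\Delta$ itself, namely those with $\Delta=a_1,\dots,a_{d-1}$.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
The map $f_{0,n}$ is homotopic to $T^n$, so both act in the same way on de Rham cohomology. Applied to constant $k$-forms, this says that $\int\wedge^kD_xf_{0,n}\,dx=\wedge^kT^n$. Hence $Z_{0,n}(k)\ge\|\wedge^kT^n\|$, and $P(k)$ is at least the sum of the $k$ largest logarithms of the moduli of the eigenvalues of $T$. These logarithms add up to zero and do not all vanish. Therefore $P(k)>0$ for $1\le k\le d-1$.

Let $C_g$ bound the density of $g_1x$, and let $L_g\ge1$ be the Lipschitz constant of $g_1$. Then \eqref{eq:one} holds with $N=1$ and with $\zeta_0$ replaced by $C_gL_g^d\|T\|^d\int\Phi^s(D\psi_\tau)\,dx$. As in the proof of Lemma \ref{lem:P},
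\[
 P(s)\le\log C_g+d\,\E\log L_g+d\log\|T\|+\log\int\Phi^s(D_x\psi_\tau)\,dx .
\]
The matrix $D_x\psi_\tau$ is diagonal. So $\Phi^{k+1/2}(D_x\psi_\tau)$ is at most the sum of the products $\chi_\tau'(x_{i_1})\cdots\chi_\tau'(x_{i_k})\,\chi'_\tau(x_j)^{1/2}$ over distinct indices. Since $\int\chi_\tau'=1$, each product has integral $\int(\chi_\tau')^{1/2}$. This tends to zero as $\tau\to\infty$, because $\chi_\tau'\to0$ almost everywhere and $(\chi_\tau')^{1/2}$ is bounded in $L^2$.

Hence $P(k+\frac12)<0$ for $k=0,\dots,d-1$ when $\tau$ is large. Together with $P(0)=P(d)=0$ and convexity, this shows that each interval $[k,k+1]$ contains exactly one gap, located as stated. Theorem \ref{thm:neg} and Remark \ref{rem:flat} give the remaining assertions.
\end{proof}

\end{document}
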